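\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathcal{R}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}

\begin{document}
\title[The Endpoint for Spherical Means in the Hypercube]{Optimal Dimension-Free Endpoint Inequalities for Spherical Means in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
Krause showed that the spherical maximal function on $\{0,1\}^N$ is bounded on $L^p$, $p>1$, uniformly in $N$, but is not uniformly of weak type $(1,1)$. We find the endpoint of this theorem: a dimension-free weak-type inequality holds on $L\sqrt{\log L}$, and on no larger Orlicz class. The same inequality holds for the jumps and the $r$-variations, $r>2$, of the spherical means along radii of one parity. We also bound these operators on every $L^p$, $1<p<\infty$, which extends a recent $L^2$ theorem of \L y\.zwa. Our main tool is a localized energy estimate for noise operators twisted by a complex phase.

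\section{Introduction}

We work on $\I^N=\{0,1\}^N$, with addition mod $2$, Hamming weight $|x|$, and counting measure. The spherical means of $f:\I^N\to\C$ and their maximal function are
\[ \sigma_k*f(x):=\binom Nk^{-1}\sum_{|y|=k}f(x+y),\qquad f^{**}(x):=\max_{0\le k\le N}|\sigma_k*f(x)|.\]
Our starting point is the following theorem. The case $p\ge2$ is due to Harrow, Kolla, and Schulman \cite{HKS}.

\begin{theorem}[Krause \cite{Kr}]\label{old}
For each $p>1$ there is a constant $C_p$, independent of $N$, with $\|f^{**}\|_p\le C_p\|f\|_p$ for all $f:\I^N\to\C$.
\end{theorem}

This has been extended to larger alphabets \cite{GKK} and to operator-valued functions \cite{GX}. At $p=1$, Krause observed that a point mass forces the weak-type norm to be at least a multiple of $\sqrt N$. His proof of Theorem \ref{old} uses analytic interpolation, and does not show how close to $L^1$ a dimension-free estimate can come.

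Our main result settles this in the Orlicz scale.

\begin{theorem}\label{big}
There is an absolute constant $C$ so that for all $N$, all $f:\I^N\to\C$, and all $\alpha>0$,
\begin{equation}\label{e:big}
|\{f^{**}>\alpha\}|\le C\sum_{x\in\I^N}\frac{|f(x)|}{\alpha}\sqrt{\log\Big(e+\frac{|f(x)|}{\alpha}\Big)}.
\end{equation}
Conversely, suppose that $\Psi(0)=0$ and that $|\{f^{**}>1\}|\le\sum_x\Psi(|f(x)|)$ for all $N$ and $f$. Then $\Psi(u)\ge c\,u\sqrt{\log u}$ for $u\ge2$, with $c>0$ absolute.
\end{theorem}

Theorem \ref{old} follows by applying \eqref{e:big} to $f\one_{\{|f|>\alpha\}}$ and integrating in $\alpha$. We record two further consequences. The first replaces the bound $C_p\epsilon^{1/p}$ of \cite{Kr} by the best possible function of $\epsilon$.

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $L\subset\I^N$ have density $\epsilon=2^{-N}|L|>0$. For at least half of the points $x\in\I^N$, the set $L$ has density at most $C\epsilon\sqrt{\log(e+1/\epsilon)}$ in every sphere centered at $x$.
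\item For $1<p\le2$, $\|f^{**}\|_{L^{p,\infty}}\le C(p-1)^{-1/2}\|f\|_p$.
\end{enumerate}
As dimension-free bounds, both are sharp up to the absolute constant $C$.
\end{cor}
\begin{proof}
For (1), apply \eqref{e:big} to $\one_L$, with $\alpha$ a large multiple of $\epsilon\sqrt{\log(e+1/\epsilon)}$. For (2), use $f^{**}\le\alpha+(f\one_{\{|f|>\alpha\}})^{**}$ and the bound $\sqrt{\log(e+u)}\le C(p-1)^{-1/2}u^{p-1}$ for $u\ge1$. Sharpness is proved in \S\ref{s:sharp}.
\end{proof}

We in fact control the fluctuations of the spherical means as well. For a family of numbers $u=(u_k)$, let
\[ V_r(u):=\sup_{k_0<k_1<\dots<k_n}\Big(\sum_{i=1}^n|u_{k_i}-u_{k_{i-1}}|^r\Big)^{1/r}.\]
Let $J_\lambda(u)$ be the supremum of those $n$ for which there are $k_1<l_1\le\dots\le k_n<l_n$ with $|u_{l_i}-u_{k_i}|>\lambda$ for each $i$. Apply these to $k\mapsto\sigma_k*f(x)$, once along the even radii and once along the odd radii, and call the larger of the two values $\V_rf(x)$ and $\J_\lambda f(x)$, respectively.

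\begin{theorem}[\L y\.zwa \cite{Ly}]
For $r>2$ one has $\|\V_rf\|_2\le C_r\|f\|_2$, independently of $N$. If the two parities are not separated, this fails for every finite $r$.
\end{theorem}

Set
\[ \Phi_N(u):=\begin{cases} u\log^{2/5}(e+u), & 0\le u\le e^{N/160},\\ \sqrt N\,u, & u>e^{N/160}.\end{cases}\]
Since $\Phi_N(u)\le Cu\sqrt{\log(e+u)}$, the next theorem contains \eqref{e:big}.

\begin{theorem}\label{jump}
Let $f:\I^N\to\C$ and $\alpha>0$, and put $\mathcal I:=\sum_x\Phi_N(|f(x)|/\alpha)$. There is a set $\Omega\supset\{f^{**}>\alpha\}$ so that, with an absolute constant $C$,
\[ |\Omega|\le C\mathcal I\qquad\text{and}\qquad \sup_{\lambda>0}\ \lambda^2\sum_{x\notin\Omega}\J_\lambda f(x)\le C\alpha^2\mathcal I.\]
Consequently, for all $\lambda>0$ and $r>2$,
\begin{equation}\label{e:var}
|\{\lambda\sqrt{\J_\lambda f}>\alpha\}|\le C\mathcal I,\qquad |\{\V_rf>\alpha\}|\le \frac{Cr}{r-2}\,\mathcal I.
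\end{equation}
\end{theorem}

Thus the full factor $\sqrt{\log}$ is needed only where $|f|/\alpha$ is exponentially large in the dimension. Since also $\Phi_N(u)\le C\sqrt Nu$, the maximal, jump, and variation operators all have weak-type $(1,1)$ norm $O(\sqrt N)$, which matches the lower bound of \cite{Kr}. One of our lemmas also gives the full range of strong-type estimates.

\begin{theorem}\label{lp}
For $1<p<\infty$ and $r>2$, independently of $N$,
\[ \sup_{\lambda>0}\|\lambda\sqrt{\J_\lambda f}\|_p\le C_p\|f\|_p,\qquad \|\V_rf\|_p\le C_{p,r}\|f\|_p.\]
\end{theorem}

As in \cite{HKS}, we compare spheres with the noise semigroup $\n_t$. A noise operator averages the spherical means over a window of about $\sqrt K$ radii around its mean radius $K$. We group the radii into blocks, according to their distance from $0$ or from $N/2$, and let $m$ be the number of windows in a block. For $0\le f\le e^s$, the proof has three steps:
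\begin{enumerate}
\item The jumps of $\n_tf$ are estimated at a cost of $\log^2s$, by chaining the bounded functions $(1+\n_tf)^{-1}$;
\item On blocks with $m>s^{2/3}$, spheres are replaced by noise operators in $L^{1+1/s}$;
\item On the other blocks, an energy estimate bounds the Fourier transform of $\sigma_k*f$ in the radius $k$, on the set where $\n_tf$ is not large. Near the equator it gains a power of $m$ over the bound $\sqrt N$, and this gain absorbs all logarithmic losses.
\end{enumerate}

The closest earlier argument is that of Spector and Stockdale \cite{SS}, who bound the weak-type norm of the Euclidean heat maximal function by $O(\log n)$, and that of the ball maximal function by $O(\sqrt n\log n)$. Like them, we prove $L^2$ estimates off an exceptional set, one dyadic time-frequency at a time. They construct that set by partial balayage and pass to balls by pointwise domination; we do neither. Energy bounds at a single height along the noise flow appear in Chen's work on Talagrand's convolution conjecture \cite{C}, and generating-function integrals are used for lattice spheres in \cite{NW}.

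\begin{remark}
We do not expect the exponent $2/5$ in $\Phi_N$ to be optimal. Lowering it to $0$ would give a dimension-free weak-type $(1,1)$ bound for $\sup_t|\n_tf|$, as one sees by fixing $f$ and adding dummy coordinates. Whether such a bound holds is asked in \cite{Kr}, and we do not settle it. A Euclidean analogue, for times $1\le t\le2$, appears in \cite{LD}.
\end{remark}

\subsection{Notation}
We write $X\lesssim Y$ when $X\le CY$ with $C$ absolute, and $X\approx Y$ when the reverse bound holds too. Subscripts record any further dependence of $C$, and $c>0$ is a small absolute constant. It is convenient to measure functions by
\[ \Q(g):=\sum_{x\in\I^N}\min\{1,|g(x)|^2\}.\]
For $1\le p\le2$ and any set $\Omega$,
\[ |\{|g|\ge1\}|\le\Q(g)\le\|g\|_p^p,\qquad \Q(g)\le|\Omega|+\|g\|_{L^2(\Omega^c)}^2.\]
Also, $|g|^2\lesssim\sum_i|g_i|^2$ implies $\Q(g)\lesssim\sum_i\Q(g_i)$. We use these facts without comment.

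\section{Proof of Theorems \ref{jump} and \ref{lp}}

\subsection{Initial Reductions}\label{s:red}
For a family $u$ and a set of indices $I$, put
\[ \|u\|_{V(I)}:=\sup_I|u|+V_2(u|_I).\]
This norm is submultiplicative, and
\[ J_{\lambda+\lambda'}(u+u')\le J_\lambda(u)+J_{\lambda'}(u'),\qquad \lambda^2J_\lambda(u)\le V_2(u)^2.\]
If $I$ is partitioned into intervals $I_j$, then
\begin{equation}\label{e:split}
\|u\|_{V(I)}^2\lesssim\sum_j\|u\|_{V(I_j)}^2,
\end{equation}
because an increasing sequence of indices enters and leaves each $I_j$ at most once.

By homogeneity we take $\alpha=1$. Let us first check that \eqref{e:var} follows from the first assertion of Theorem \ref{jump}. The jump bound is Chebyshev's inequality. Off $\Omega$ all increments are at most $2$, so for $2<r\le3$,
\[ \sum_{x\notin\Omega}\V_rf(x)^r\le\sum_{n\ge0}2^{(1-n)r}\sum_{x\notin\Omega}\J_{2^{-n}}f(x)\lesssim\frac{\mathcal I}{r-2}.\]
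For $r>3$ use $\V_r\le\V_3$.

For bounded $N$ both theorems follow from the $L^p$ contractivity of the $\sigma_k$, with $\Omega=\{\sum_k|\sigma_k*f|>1\}$. So we assume $N\ge320$; then $\Phi_N$ is increasing. Splitting $f$ into eight pieces and translating, we may assume from now on that
\begin{center}
\emph{$f$ is non-negative and supported on points of even weight.}
\end{center}
Then $\sigma_k*f(x)=0$ unless $k\equiv|x| \bmod 2$. Call such $k$ \emph{admissible} for $x$. Whenever we take a norm or count jumps in $k$ at a point $x$, only admissible radii are used.

It suffices to find a set $\Omega$ with
\begin{equation}\label{e:goal}
\Q\Big(\max_{1\le k\le N/2}\sigma_k*f\Big)+|\Omega|+\sup_{\lambda>0}\lambda^2\sum_{x\notin\Omega}J_\lambda\big(\sigma_k*f(x):1\le k\le N/2\big)\lesssim\mathcal I.
\end{equation}
Indeed, $\sigma_0*f=f$ and $\sigma_{N-k}*f(x)=\sigma_k*f(\bar x)$, where $\bar x$ is the antipode of $x$. Hence \eqref{e:goal} gives $\Q(f^{**})\lesssim\mathcal I$, and we may enlarge $\Omega$ by its antipodal image and by $\{f^{**}>1\}$. In any chain, at most three jumps pass between the ranges $\{0\}$, $[1,N/2]$, $(N/2,N)$, $\{N\}$. They contribute at most $12(f^{**})^2$ to $\lambda^2\J_\lambda f$, which is acceptable off $\Omega$.

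\subsection{Twisted Noise Operators and Spectral Preliminaries}
For $z\in\C$, let $T_z$ multiply each character $(-1)^{x\cdot S}$ by $z^{|S|}$, and let $\n_t:=T_{e^{-t}}$. To each $t>0$ we attach
\[ \rho:=e^{-t},\qquad q:=\frac{1-\rho}2,\qquad K:=Nq,\qquad b_t(k):=\binom Nkq^k(1-q)^{N-k},\]
so that $\n_tf=\sum_kb_t(k)\,\sigma_k*f$. For $1\le k\le N/2$, let $t_k\in(0,\infty]$ be the time at which $K=k$. Stirling's formula gives $b_{t_k}(k)\approx k^{-1/2}$, and $\log u\le u-1$ gives
\[ \log\frac{b_{t_k}(k)}{b_t(k)}=k\log\frac kK+(N-k)\log\frac{N-k}{N-K}\le\frac{2(k-K)^2}K.\]
Hence
\begin{equation}\label{e:binom}
b_t(k)\gtrsim k^{-1/2}e^{-2(k-K)^2/K},\qquad 1\le k\le N/2.
\end{equation}

For $1<p<\infty$ we set $s=s(p):=\max\{p-1,(p-1)^{-1}\}$. We use two classical results.

First, a symmetric Markov semigroup is contractive on $L^p$ for complex times in the sector $|\arg\zeta|\le\arccos|1-2/p|$ \cite{LP}. The sine of this angle is $2\sqrt s/(s+1)\ge s^{-1/2}$, so
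\begin{equation}\label{e:sector}
\|\n_\zeta\|_{p\to p}\le1\quad\text{if }|\zeta-t|\le t/\sqrt s.
\end{equation}
Since $2q\le t$, and $|\log(1+u)|\le2|u|$ for $|u|\le1/2$, it follows that
\begin{equation}\label{e:disc}
\|T_z\|_{p\to p}\le1\quad\text{if }|z-\rho|\le\rho q/\sqrt s.
\end{equation}

Second, with $\E$ denoting the average over $\I^N$, Bonami's inequality \cite{Bo} states that
\begin{equation}\label{e:bonami}
\E|T_rg|^2\le\big(\E|g|^{1+r^2}\big)^{2/(1+r^2)},\qquad 0\le r\le1.
\end{equation}

For $0<t<\infty$, define the \emph{twisted noise operators}
\[ \n_{t,\theta}f:=\sum_{k=0}^Nb_t(k)e^{ik\theta}\,\sigma_k*f.\]
Note that $|\n_{t,\theta}f|\le\n_tf$. If $k$ is admissible for $x$, Fourier inversion gives
\begin{equation}\label{e:inv}
b_t(k)\,\sigma_k*f(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-ik\theta}\n_{t,\theta}f(x)\,d\theta.
\end{equation}
The operator $\n_{t,\theta}$ is the $N$th tensor power of the one-bit operator $(1-q)\,\mathrm{Id}+qe^{i\theta}\,\mathrm{Flip}$. Therefore
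\[ \n_{t,\theta}=a(\theta)^NT_{z(\theta)},\qquad a(\theta):=1-q+qe^{i\theta},\qquad z(\theta):=\frac{a(\theta+\pi)}{a(\theta)}.\]
Direct computation gives
\begin{gather*}
|a(\theta)|^2=1-4q(1-q)\sin^2\tfrac\theta2,\qquad |a(\theta+\pi)|^2=\rho^2+4q(1-q)\sin^2\tfrac\theta2,\\
a(\theta)\,(z(\theta)-\rho)=2q(1-q)(1-e^{i\theta}).
\end{gather*}
In particular $|a(\theta)|^N\le e^{-K\theta^2/10}$ for $|\theta|\le\pi$. For $|\theta|\le\pi/2$ we have $|a(\theta)|^2\ge1/2$ and
\begin{equation}\label{e:z}
|z(\theta)|^2\le\min\{1,\,2\rho^2+\theta^2/2\},\qquad |z(\theta)-\rho|\le3q|\theta|.
\end{equation}

\begin{lemma}\label{decay}
Let $|\theta|\le\pi/2$, $1<p<\infty$, and $\theta_0:=\rho/(6\sqrt s)$. Then:
\begin{enumerate}
\item $\|\n_{t,\theta}\|_{p\to p}\le e^{-K\theta^2/(10s)}$;
\item If $|\theta|\ge\theta_0$, then $\|\n_{t,\theta}\|_{p\to p}\le e^{-K\rho^2/(360s)}$; and
\item If $|\theta|\ge4\rho$, $0\le f\le e^{N/40}$, and $\|f\|_1\le2^N$, then $\|\n_{t,\theta}f\|_2^2\le e^{-K\theta^2/20}\|f\|_1$.
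\end{enumerate}
\end{lemma}
\begin{proof}
(1) The norm is at most $1$ on $L^1$ and $L^\infty$, and at most $|a(\theta)|^N$ on $L^2$. In Riesz--Thorin interpolation the $L^2$ bound has weight $2/(s+1)\ge1/s$.

(2) Let $n(\theta)$ be the $L^p$ norm of the one-bit operator, so that $\|\n_{t,\theta}\|_{p\to p}\le n(\theta)^N$. By \eqref{e:disc} and \eqref{e:z}, $n(\theta_0)\le|a(\theta_0)|$. As $n$ is even, it suffices to show that $n(\theta)\le n(\theta_0)$ for $\theta_0\le\theta\le\pi/2$.

Fix the moduli of the two values of a one-bit function, and let $\phi$ be their relative phase. The $p$th power of the norm of its image has the form
\[ g_+(\cos(\theta+\phi))+g_-(\cos(\theta-\phi)),\]
with $g_\pm$ non-decreasing. The distances $d_\pm$ from $\theta\pm\phi$ to $2\pi\Z$ have sum at least $2\theta$. Choose $0\le d'_\pm\le d_\pm$ with sum $2\theta_0$, and put $\phi':=d'_+-\theta_0$. Then $\theta_0\pm\phi'=d_\pm'$, so replacing $(\theta,\phi)$ by $(\theta_0,\phi')$ does not decrease the displayed expression.

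(3) Here $\rho<1/2$, so $K>N/4$. By \eqref{e:z}, $r:=|z(\theta)|$ satisfies $r\le1$ and $r^2\le5\theta^2/8$. By Plancherel, \eqref{e:bonami}, and $\E f\le1$,
\[ \E|\n_{t,\theta}f|^2\le e^{-K\theta^2/5}\big(e^{Nr^2/40}\,\E f\big)^{2/(1+r^2)}\le e^{-K\theta^2/5+K\theta^2/8}\,\E f.\qedhere\]
\end{proof}

\subsection{The Noise Semigroup Near $L^1$}
Write
\[ w_t:=\n_tf,\qquad v_t:=\frac1{1+w_t},\qquad \psi(t):=\sum_x(1-v_t(x)).\]
Thus $0<v_t\le1$ and $0\le\psi\le\|f\|_1$.

\begin{lemma}\label{inc}
The function $\psi$ is non-decreasing, and for $t\le t'$,
\begin{equation}\label{e:inc}
\|v_t-v_{t'}\|_2^2+\|v_t-\n_{t'-t}v_t\|_2^2\le3(\psi(t')-\psi(t)).
\end{equation}
For $M\ge1$ and $\tau_0\le\dots\le\tau_M$,
\begin{equation}\label{e:RM}
\sum_xV_2\big(v_{\tau_i}(x):0\le i\le M\big)^2\lesssim\log^2(2M)\,(\psi(\tau_M)-\psi(\tau_0)).
\end{equation}
\end{lemma}
\begin{proof}
Let $P:=\n_{t'-t}$, with kernel $P(x,y)$. Since $P(1/v_t)=1/v_{t'}$,
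\[ \sum_yP(x,y)\frac{(v_t(y)-v_{t'}(x))^2}{v_t(y)}=Pv_t(x)-v_{t'}(x).\]
Sum over $x$ and discard the denominator. With $g:=v_t-v_{t'}$, we get
\[ \aligned \psi(t')-\psi(t)&\ge\|v_t\|_2^2+\|v_{t'}\|_2^2-2\langle Pv_t,v_{t'}\rangle\\
&=\langle Pg,g\rangle+\langle(1-P)v_t,v_t\rangle+\langle(1-P)v_{t'},v_{t'}\rangle.\endaligned\]
As $0\le P\le1$ on $L^2$, the last line is at least $\frac12\|g\|_2^2$, and also at least $\|(1-P)v_t\|_2^2$. This proves \eqref{e:inc}.

For \eqref{e:RM}, repeat the last time so that $M=2^L$. Splitting each interval of indices into dyadic intervals, at most two of each length, gives the Rademacher--Menshov inequality (cf.\ \cite{LL})
\[ V_2(u_i:0\le i\le2^L)\le\sqrt2\sum_{l=0}^L\Big(\sum_{0\le j<2^{L-l}}|u_{(j+1)2^l}-u_{j2^l}|^2\Big)^{1/2}.\]
Take $L^2$ norms. For each $l$, the bounds \eqref{e:inc} telescope.
\end{proof}

The next two lemmas treat the long and the short fluctuations of the semigroup. They are deduced from Lemma \ref{inc} in the appendix.

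\begin{lemma}\label{long}
Let $\n^\flat f:=\sup_{n\in\Z}\n_{2^n}f$. Then $\Q(\n^\flat f)\lesssim\|f\|_1$, and for every $\lambda>0$,
\[ \lambda^2\sum_{x:\,\n^\flat f(x)\le1}J_\lambda\big(\n_{2^n}f(x):n\in\Z\big)\lesssim\|f\|_1.\]
\end{lemma}

\begin{lemma}\label{short}
Let $\Sh f(x)^2:=\sum_{n\in\Z}V_2\big(\n_tf(x):2^n\le t\le2^{n+1}\big)^2$. If $s\ge2$ and $0\le f\le e^s$, then $\Q(\Sh f)\lesssim\log^2s\,\|f\|_1$.
\end{lemma}

We now define the blocks. With $n_0:=\lceil\frac12\log N\rceil$, partition $(0,\infty]$ into the intervals
\[ [2^{-n-1},2^{-n})\quad(n\ge0),\qquad [n,n+1)\quad(1\le n<n_0),\qquad [n_0,\infty].\]
A \emph{block} $B$ is the set of radii $1\le k\le N/2$ with $t_k$ in a given one of these intervals, provided this set is non-empty. We call the block of $[n_0,\infty]$ \emph{equatorial}. Let $t_B$ be the left endpoint of the interval, let $\rho_B,K_B$ be the parameters attached to $t_B$, and put
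\[ m_B:=1+\lceil\rho_B\sqrt{K_B}\rceil\ge2.\]
Since $B$ is non-empty, $K_B\ge1/2$. Hence $m_B\approx\rho_B\sqrt{K_B}$, which is comparable to $\sqrt{Nt_B}$ if $t_B<1$, and to $e^{-t_B}\sqrt N$ if $t_B\ge1$. In particular:
\begin{equation}\label{e:geom}
\text{for each $M$, only $O(1)$ blocks have $M\le m_B\le2M$.}
\end{equation}
The equatorial block has $m_B=2$.

For $k\in B$, let $t_k^*=t_B^*$ be the largest number $2^n$, $n\in\Z$, not exceeding $t_B$. Then $t_k^*$ is non-decreasing in $k$, and $t_k^*\le t_k<2t_k^*$ outside the equatorial block. The following proposition is the core of the proof.

\begin{proposition}\label{main}
Define the sublinear operator
\[ \R f(x):=\big\|\sigma_k*f(x)-2\n_{t_k^*}f(x)\big\|_{V([1,N/2])}.\]
\begin{enumerate}
\item We always have $\Q(\R f)\lesssim\sqrt N\,\|f\|_1$.
\item If $4\le s\le N/40$ and $f\le e^s$, then $\Q(\R f)\lesssim s^{1/3}\log^2s\,\|f\|_1$.
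\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{jump}, Assuming Proposition \ref{main}]
Let $j_0\ge2$ be the largest integer with $2^{j_0+1}\le N/40$, so that $2^{j_0}>N/160$. Write $f=f_\infty+\sum_{j=2}^{j_0}f_j$, where
\[ f_2:=f\one_{\{f\le e^4\}},\qquad f_j:=f\one_{\{2^{j-1}<\log f\le2^j\}}\quad(j\ge3),\qquad f_\infty:=f\one_{\{\log f>2^{j_0}\}}.\]
By sublinearity and Cauchy--Schwarz, $(\R f)^2\lesssim(\R f_\infty)^2+\sum_j(\R(jf_j))^2$. Since $jf_j\le e^{2^{j+1}}$, Proposition \ref{main} gives
\[ \Q(\R f)\lesssim\sqrt N\,\|f_\infty\|_1+\sum_{j=2}^{j_0}j^32^{j/3}\|f_j\|_1\lesssim\mathcal I.\]
In the last step we used that $j^32^{j/3}\lesssim\min\{\log^{2/5}(e+f),\sqrt N\}$ on the support of $f_j$.

Let $\Omega:=\{\R f>1\}\cup\{\n^\flat f>1\}$. For radii in $[1,N/2]$ we have the pointwise bounds
\[ \sigma_k*f\le2\n^\flat f+\R f,\qquad \lambda^2J_\lambda(\sigma_k*f)\le\lambda^2J_{\lambda/4}(\n_{2^n}f)+4(\R f)^2.\]
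As $\|f\|_1\le\mathcal I$, Lemma \ref{long} now yields \eqref{e:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
The function $\n_{t,\theta}f$ is nearly an eigenfunction of the Laplacian, with a non-real eigenvalue. Self-adjointness then forces it to be small. Our first lemma is a localized version of this observation, of Caccioppoli type.

\begin{lemma}\label{cacc}
Let $0<t<\infty$, $0<|\theta|\le\pi/2$, and $\omega:=|\theta|^{-1}+\rho^{-1}$. Then
\[ \|v_t^2\,\n_{t,\theta}f\|_2^2\lesssim\frac{\omega}{N\rho}\,\psi'(t)+\frac{\omega^2}K\,\|f\|_1.\]
\end{lemma}
\begin{proof}
Write $F:=\n_{t,\theta}f$, $v:=v_t$, $\eta:=v^2$, and $H:=\eta F$, and denote values by subscripts. Let $Ag:=\sigma_1*g$, and
\[ \mathcal E(g,g'):=\langle(1-A)g,g'\rangle=\frac1{2N}\sum_{x\sim y}(g_x-g_y)\overline{(g'_x-g'_y)},\]
where the sum is over ordered pairs of neighbors.

The kernel of $\n_{t,\theta}$ at distance $k$ is $(1-q)^N\xi^k$, where $\xi:=qe^{i\theta}/(1-q)$. Applying $A$ multiplies this value by $(1-\frac kN)\xi+\frac kN\xi^{-1}$. Writing $\frac kN=q+\frac{k-K}N$, we find that $(1-A)F=\mu F+h$, where
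\[ \mu=\mu_1+i\mu_2:=1-\cos\theta+i\rho\sin\theta,\qquad h:=\frac{\xi-\xi^{-1}}N\sum_k(k-K)b_t(k)e^{ik\theta}\,\sigma_k*f.\]
Here
\[ |\xi-\xi^{-1}|=\frac{|a(\theta)a(\theta+\pi)|}{q(1-q)}\le\frac{2(\rho+|\theta|)}q.\]
By Cauchy--Schwarz, the squared modulus of the sum in $h$ is at most
\[ w_t\sum_k(k-K)^2b_t(k)\,\sigma_k*f.\]
Since $\eta^2w_t\le1$ and $b_t$ has variance at most $K$,
\begin{equation}\label{e:Y}
Y^2:=\|\eta h\|_2^2\le\frac{4(\rho+|\theta|)^2}K\|f\|_1.
\end{equation}

Next let $d_{xy}:=|F_xF_y|(\eta_x-\eta_y)^2$. From $\partial_tw_t=-\frac N2(1-A)w_t$ we get
\[ \psi'(t)=-\frac N2\,\mathcal E(1/v,v^2)=\frac14\sum_{x\sim y}\frac{(v_x-v_y)^2(v_x+v_y)}{v_xv_y}.\]
Since $|F|\le1/v$ and $v\le1$, this gives
\begin{equation}\label{e:D}
D:=\frac1{2N}\sum_{x\sim y}d_{xy}\le\frac4N\psi'(t).
\end{equation}

With $X:=\|H\|_2$, pairing the equation for $F$ with $\eta^2F$ gives
\begin{equation}\label{e:test}
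\mathcal E(F,\eta^2F)=\mu X^2+\langle\eta h,H\rangle.
\end{equation}
The summand $(F_x-F_y)\overline{(\eta_x^2F_x-\eta_y^2F_y)}$ on the left has real part
\[ |H_x-H_y|^2-(\eta_x-\eta_y)^2\operatorname{Re}(F_x\overline{F_y})\ge|H_x-H_y|^2-d_{xy},\]
and imaginary part $(\eta_x^2-\eta_y^2)\operatorname{Im}(F_x\overline{F_y})$. Now
\[ \eta_x+\eta_y\le|\eta_x-\eta_y|+2\sqrt{\eta_x\eta_y},\qquad |\operatorname{Im}(H_x\overline{H_y})|\le\sqrt{|H_xH_y|}\,|H_x-H_y|.\]
So the imaginary part has modulus at most $d_{xy}+2\sqrt{d_{xy}}\,|H_x-H_y|$. The real and imaginary parts of \eqref{e:test} therefore yield
\[ \mathcal E(H,H)\le\mu_1X^2+XY+D,\qquad |\mu_2|X^2\le XY+D+2\sqrt{D\,\mathcal E(H,H)}.\]
Substituting the first bound into the second gives $|\mu_2|X^2\le2XY+3D+2X\sqrt{\mu_1D}$, and hence
\[ X^2\lesssim\frac D{|\mu_2|}+\frac{\mu_1D+Y^2}{\mu_2^2}.\]
Finally, insert $\mu_1\le\theta^2$, $|\mu_2|\approx\rho|\theta|$, \eqref{e:Y}, and \eqref{e:D}.
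\end{proof}

We use this to estimate a single block.

\begin{lemma}\label{block}
Let $B$ be a block, $m:=m_B$, and $V_Bf(x):=\|\sigma_k*f(x)\|_{V(B)}$. Then:
\begin{enumerate}
\item $\Q(V_Bf)\lesssim\sqrt{K_B/m}\,\log^2m\,\|f\|_1$; and
\item If $f\le e^{N/40}$, then $\Q(V_Bf)\lesssim\sqrt m\,\log^2m\,\|f\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $[t_B,t_B+\min\{t_B,1\})$ into $m$ equal intervals $I_1,\dots,I_m$. On these, $K\approx K_B\approx N\min\{t_B,1\}$ and $\rho\approx\rho_B$. Thus
\[ |I_i|\approx\frac{\sqrt{K_B}}{N\rho_B}.\]
Define the windows $W_i:=\{k\in B:t_k\in I_i\}$. If $B$ is equatorial, add its remaining radii to $W_m$; they lie within $\sqrt N$ of $K_B$. Since $dK/dt=N\rho/2$,
\begin{equation}\label{e:window}
|k-K(t)|\lesssim\sqrt{K_B}\quad\text{for }k\in W_i,\ t\in I_i.
\end{equation}
By \eqref{e:binom} and the unimodality of $b_t$, it follows that $\|1/b_t\|_{V(W_i)}\lesssim\sqrt{K_B}$ for $t\in I_i$.

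\smallskip
\emph{The exceptional set.} Let $\gamma>0$ be a parameter. In this proof, $v_t$ and $\psi$ are the quantities associated with $f/\gamma$. Choose $\tau_i\in I_i$ so that $\psi'(\tau_i)$ is at most the average of $\psi'$ over $I_i$. Then
\begin{equation}\label{e:choice}
\sum_i\psi'(\tau_i)\lesssim\frac{N\rho_B}{\sqrt{K_B}}\cdot\frac{\|f\|_1}\gamma.
\end{equation}
Let $\Omega:=\{\min_iv_{\tau_i}<1/2\}$. By \eqref{e:RM} and $\|1-v_{\tau_1}\|_2^2\le\|f\|_1/\gamma$,
\begin{equation}\label{e:Omega}
|\Omega|\lesssim\gamma^{-1}\log^2m\,\|f\|_1.
\end{equation}

\emph{Decomposition in frequency.} Partition $[-\pi/2,\pi/2]$ into the sets $\Theta_l$, $l\ge0$, where $|\theta|\sqrt{K_B}\le1$ on $\Theta_0$, and $2^{l-1}<|\theta|\sqrt{K_B}\le2^l$ on $\Theta_l$ for $l\ge1$. Only $2^l\lesssim\sqrt{K_B}$ occurs. Put $F_i(\theta):=\n_{\tau_i,\theta}f$ and
\[ G_l(x)^2:=2^l\sqrt{K_B}\sum_{i=1}^m\int_{\Theta_l}|F_i(\theta)(x)|^2\,d\theta.\]
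We claim that
\begin{equation}\label{e:besov}
V_Bf\lesssim\sum_lG_l.
\end{equation}
Fix $x$, $i$, $l$, and consider the real sequence
\[ u_k:=\frac1\pi\int_{\Theta_l}e^{-ik\theta}F_i(\theta)(x)\,d\theta,\qquad k\in|x|+2\Z.\]
It tends to $0$ at infinity, so $\sup|u|\le V_2(u)$. For real $y,y'$ one has
\[ |y-y'|^2\le2\big|\,y|y|-y'|y'|\,\big|\le2|y-y'|(|y|+|y'|).\]
By Cauchy--Schwarz and Plancherel, therefore,
\[ V_2(u)^2\le2V_1(u|u|)\le4\|u_k\|_{\ell^2}\|u_{k+2}-u_k\|_{\ell^2}\lesssim\frac{2^l}{\sqrt{K_B}}\int_{\Theta_l}|F_i(\theta)(x)|^2\,d\theta.\]
By \eqref{e:inv}, we recover $\sigma_k*f(x)$ on $W_i$ by summing these sequences over $l$ and multiplying by $1/b_{\tau_i}(k)$. Now \eqref{e:split} and Minkowski's inequality give \eqref{e:besov}.

\smallskip
\emph{The estimate for $G_l$.} Let $l\ge1$ and $\theta\in\Theta_l$. At each time $\tau_i$, the parameter $\omega$ of Lemma \ref{cacc} satisfies $\omega/\sqrt{K_B}\lesssim\beta:=2^{-l}+m^{-1}$. Apply that lemma to $f/\gamma$ and use \eqref{e:choice}:
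\[ \sum_i\|F_i(\theta)\|_{L^2(\Omega^c)}^2\lesssim(\beta+m\beta^2)\,\gamma\|f\|_1\lesssim m\beta^2\gamma\|f\|_1.\]
The final bound also holds for $l=0$, since $|F_i(\theta)|\le\n_{\tau_i}f\le\gamma$ off $\Omega$. Integrating over $\Theta_l$,
\begin{equation}\label{e:G}
\|G_l\|_{L^2(\Omega^c)}\lesssim(1+2^l/m)\,(m\gamma\|f\|_1)^{1/2}.
\end{equation}

For (1), we sum \eqref{e:G} over all $l$. As $m\lesssim\sqrt{K_B}$,
\[ \sum_l(1+2^l/m)\lesssim\log m+\frac{\sqrt{K_B}}m\lesssim\frac{\sqrt{K_B}}m\log m.\]
Together with \eqref{e:Omega} and \eqref{e:besov}, this gives
\[ \Q(V_Bf)\lesssim(\gamma^{-1}+\gamma K_B/m)\log^2m\,\|f\|_1.\]
Choose $\gamma=\sqrt{m/K_B}$.

For (2), we may assume $\|f\|_1\le2^N$, since $\Q\le2^N$. We use \eqref{e:G} only for $2^l<8m$. If $2^l\ge8m$, then $|\theta|\ge4\rho_B\ge4e^{-\tau_i}$ on $\Theta_l$, and Lemma \ref{decay}(3) gives
\[ \|G_l\|_2^2\lesssim4^lm\,e^{-4^l/80}\|f\|_1\le8^le^{-4^l/80}\|f\|_1.\]
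Hence $\Q(V_Bf)\lesssim\big((\gamma^{-1}+\gamma m)\log^2m+1\big)\|f\|_1$. Choose $\gamma=m^{-1/2}$.
\end{proof}

When $m_B$ is large we compare spheres with noise directly. For $1\le k\le N/2$, let
\[ U_kf(x):=\one_{\{|x|\equiv k\bmod2\}}\big(\sigma_k*f(x)-2\n_{t_k}f(x)\big).\]

\begin{lemma}\label{comp}
For $1<p<\infty$, $s=s(p)$, and every block $B$,
\[ \sum_{k\in B,\ k+2\le N/2}\|U_{k+2}f-U_kf\|_p\lesssim s\Big(\frac1{m_B}+m_Be^{-cm_B^2/s}\Big)\|f\|_p.\]
\end{lemma}
\begin{proof}
Fix $k$ in the sum. Take $t=t_k$, so that $K=k$, and put $m:=\rho\sqrt k$. We have $k\approx K_B$ and $1+m\approx m_B$, and $|B|\lesssim m_B\sqrt{K_B}$ by \eqref{e:window}. So it is enough to show that
\begin{equation}\label{e:step}
\|U_{k+2}f-U_kf\|_p\lesssim\frac s{\sqrt k}\Big(\frac1{1+m^2}+e^{-cm^2/s}\Big)\|f\|_p.
\end{equation}
Put
\[ g(\theta):=\frac1{2\pi}\Big(\frac{e^{-i(k+2)\theta}}{b_t(k+2)}-\frac{e^{-ik\theta}}{b_t(k)}\Big).\]
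Since $b_t(k)\approx k^{-1/2}$ and
\[ \frac{b_t(k)}{b_t(k+2)}=\frac{(k+1)(k+2)(N-k)}{k^2(N-k-1)}=1+O(1/k),\]
we have $|g(\theta)|\lesssim\sqrt k\,(|\theta|+1/k)$. Therefore
\begin{equation}\label{e:g}
\int_{-\pi}^\pi|g|\,e^{-k\theta^2/(20s)}\,d\theta\lesssim\frac s{\sqrt k},\qquad \int_{-\pi}^\pi|g|\,\theta^2e^{-k\theta^2/20}\,d\theta\lesssim k^{-3/2}.
\end{equation}
By \eqref{e:inv}, at points for which $k$ is admissible,
\begin{equation}\label{e:diff}
U_{k+2}f-U_kf=2\int_{-\pi/2}^{\pi/2}g(\theta)\,\n_{t,\theta}f\,d\theta-2(T_{\rho-4/N}-T_\rho)f.
\end{equation}
All operator norms below are on $L^p$.

Suppose first that $m<8\sqrt s$. Then we only need the bound $s/\sqrt k$ for each of the two operators in \eqref{e:diff}. For the integral, use Lemma \ref{decay}(1) and \eqref{e:g}. For the second term, differentiate the binomial weights in $q$:
\[ \sum_j|\partial_qb_t(j)|=\sum_j\frac{|j-Nq|}{q(1-q)}\,b_t(j)\le\sqrt{2N/q}.\]
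Integrating over $k/N\le q\le(k+2)/N$ gives $\|T_{\rho-4/N}-T_\rho\|\lesssim k^{-1/2}$.

Now suppose that $m\ge8\sqrt s$. Let $r:=\rho q/\sqrt s$, and let $T'$ be the derivative of $T_z$ at $z=\rho$. By \eqref{e:disc} and Cauchy's estimates, $\|T'\|\le1/r$ and
\begin{equation}\label{e:taylor}
\|T_z-T_\rho-(z-\rho)T'\|\le2|z-\rho|^2/r^2\quad\text{if }|z-\rho|\le r/2.
\end{equation}
Since $Nr=m\sqrt{k/s}\ge8$, this applies to $z=\rho-4/N$:
\begin{equation}\label{e:one}
\Big\|T_{\rho-4/N}-T_\rho+\frac4NT'\Big\|\lesssim\frac s{km^2}.
\end{equation}

We approximate $\n_{t,\theta}$ by $\Lambda(\theta):=a(\theta)^N\big(T_\rho+(z(\theta)-\rho)T'\big)$. The operator $\int_{-\pi}^\pi g\,\n_{t,\theta}\,d\theta$ is convolution with $\sigma_{k+2}-\sigma_k$. Testing it on characters of degrees $0$ and $1$ gives $\int_{-\pi}^\pi g\,a^N=0$ and $\int_{-\pi}^\pi g\,a^Nz=-4/N$. Hence
\[ \int_{-\pi}^\pi g(\theta)\Lambda(\theta)\,d\theta=-\frac4NT'.\]
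With $\theta_0=\rho/(6\sqrt s)$, we have three bounds:
\[ \aligned
\|\n_{t,\theta}-\Lambda(\theta)\|&\lesssim(\theta/\theta_0)^2e^{-k\theta^2/10},&&|\theta|\le\theta_0;\\
\|\Lambda(\theta)\|\le|a|^N+2q|\theta||a|^{N-1}/r&\lesssim(\theta/\theta_0)^2e^{-k\theta^2/20},&&\theta_0\le|\theta|\le\pi;\\
\|\n_{t,\theta}\|&\le e^{-m^2/(720s)}e^{-k\theta^2/(20s)},&&\theta_0\le|\theta|\le\pi/2.
\endaligned\]
The first follows from \eqref{e:z} and \eqref{e:taylor}, and the second from the formula for $a(z-\rho)$. The third is the geometric mean of Lemma \ref{decay}(1) and (2). By \eqref{e:g},
\[ \Big\|\int_{-\pi/2}^{\pi/2}g\,\n_{t,\theta}\,d\theta+\frac4NT'\Big\|\lesssim\frac s{\sqrt k}\Big(\frac1{m^2}+e^{-m^2/(720s)}\Big).\]
Together with \eqref{e:diff} and \eqref{e:one}, this proves \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
(1) By \eqref{e:split}, $(\R f)^2\lesssim\sum_B\big((V_Bf)^2+(\n_{t_B^*}f)^2\big)$. There are $O(\log N)$ blocks, and $\Q(\n_tf)\le\|f\|_1$. So Lemma \ref{block}(1) and \eqref{e:geom} give
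\[ \Q(\R f)\lesssim\Big(\sqrt N\sum_B\frac{\log^2m_B}{\sqrt{m_B}}+\log N\Big)\|f\|_1\lesssim\sqrt N\,\|f\|_1.\]

(2) Let $\mathcal K$ be the union of the blocks with $m_B>s^{2/3}$. Since $\rho\sqrt K$ is a unimodal function of $t$, $\mathcal K$ is an interval, possibly empty. It avoids the equatorial block, as $s^{2/3}>2$. Grouping the radii in $\mathcal K$ by the value of $t_k^*$, we see from \eqref{e:split} that
\[ \|\n_{t_k}f-\n_{t_k^*}f\|_{V(\mathcal K)}\lesssim\Sh f.\]
Therefore, with $G(x):=\|U_kf(x)\|_{V(\mathcal K)}$,
\[ (\R f)^2\lesssim\sum_{m_B\le s^{2/3}}\big((V_Bf)^2+(\n_{t_B^*}f)^2\big)+(\Sh f)^2+G^2.\]
By Lemma \ref{block}(2), \eqref{e:geom}, and Lemma \ref{short}, all terms but the last contribute at most a multiple of $s^{1/3}\log^2s\,\|f\|_1$ to $\Q(\R f)$.

For the last term take $p=1+1/s$, so that $\|f\|_p^p\le e\|f\|_1$. We bound $G$ by $|U_kf|$ at the first admissible radius of $\mathcal K$, plus twice the sum of the absolute increments. We have $\|U_kf\|_p\le3\|f\|_p$, and for $m\ge s^{2/3}$,
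\[ me^{-cm^2/s}\lesssim s^4m^{-7}\le m^{-1}.\]
So Lemma \ref{comp} and \eqref{e:geom} give $\|G\|_p\lesssim s^{1/3}\|f\|_p$. Since $s^{1/s}\lesssim1$, we conclude that $\Q(G)\le\|G\|_p^p\lesssim s^{1/3}\|f\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{lp}}
\begin{proof}
We reduce to the radii $1\le k\le N/2$ as in \S\ref{s:red}. The three additional increments are at most $2f^{**}$, and are controlled by Theorem \ref{old}.

Every symmetric Markov semigroup, and in particular $\n_t$, satisfies
\[ \sup_{\lambda>0}\big\|\lambda\sqrt{J_\lambda(\n_tf:t>0)}\big\|_p\lesssim_p\|f\|_p,\qquad \|V_r(\n_tf:t>0)\|_p\lesssim_{p,r}\|f\|_p\]
for $1<p<\infty$ and $r>2$. The second estimate is due to Jones and Reinhold \cite{JR}. The first is proved in \cite{MSZ} for the sequence $(P^*)^nP^nf$, with $P$ any doubly stochastic operator; take $P=\n_\epsilon$ and let $\epsilon\to0$.

The difference $U_kf$ even has bounded total variation along admissible radii. Indeed, by Lemma \ref{comp} and \eqref{e:geom},
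\[ \|V_1(U_kf)\|_p\le\sum_k\|U_{k+2}f-U_kf\|_p\lesssim_p\|f\|_p.\]
Since $V_1$ dominates both $V_r$ and $\lambda\sqrt{J_\lambda}$, the theorem follows.
\end{proof}

\section{Failure of Smaller Orlicz Bounds}\label{s:sharp}
We use Krause's example, the point mass $\delta$ at the origin. For every $x$,
\begin{equation}\label{e:delta}
\delta^{**}(x)=\binom N{|x|}^{-1}\ge\frac1{D_N},\qquad D_N:=\binom N{\lfloor N/2\rfloor}\approx\frac{2^N}{\sqrt N}.
\end{equation}

Let $\Psi$ be as in Theorem \ref{big}, and let $u\ge2$. Take the largest $N\ge1$ with $D_N<u$. Then $(u\delta)^{**}>1$ everywhere, and $u\le D_{N+1}\le2D_N$. Hence
\[ \Psi(u)\ge2^N\gtrsim u\sqrt N\gtrsim u\sqrt{\log u}.\]
This completes the proof of Theorem \ref{big}.

For Corollary \ref{cor}(1), take $L=\{0\}$, so that $\epsilon=2^{-N}$. By \eqref{e:delta}, every point is the center of a sphere in which $L$ has density $\gtrsim\epsilon\sqrt{\log(1/\epsilon)}$. For Corollary \ref{cor}(2), take $N=\lceil(p-1)^{-1}\rceil$. Then $\|\delta\|_p=1$, while
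\[ \|\delta^{**}\|_{L^{p,\infty}}\ge2^{N/p}/D_N\gtrsim\sqrt N\,2^{-N(p-1)/p}\gtrsim(p-1)^{-1/2}.\]

\begin{remark}
For $N\ge3$ each parity class contains at least two radii, and $\sigma_k*\delta(x)$ vanishes for all but one $k$. So $\V_r\delta\ge\delta^{**}$, and $\J_1(u\delta)\ge1$ wherever $(u\delta)^{**}>1$. Thus $L\sqrt{\log L}$ is also the optimal dimension-free Orlicz class for both inequalities in \eqref{e:var}.
\end{remark}

\section{Appendix}
It remains to prove the two semigroup lemmas. The first proof combines Lemma \ref{inc} with Rota's dilation \cite{Ro} and the stopping-time decomposition of Pisier and Xu \cite{PX}; compare \cite{MSZ}.

\begin{proof}[Proof of Lemma \ref{long}]
Fix consecutive powers of two $\tau_0>\tau_1>\dots>\tau_L$. We first show that for every $\lambda>0$,
\begin{equation}\label{e:vjump}
\lambda^2\sum_xJ_{4\lambda}\big(v_{\tau_i}(x):0\le i\le L\big)\lesssim\|f\|_1.
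\end{equation}
Let $(X_t)_{t\ge0}$ be the Markov process with transition operators $\n_t$ and with $X_0$ uniform. In this proof $\E$ denotes its expectation. By reversibility, $M_i:=w_{\tau_i}(X_{\tau_i})$ is a martingale for the filtration $\sigma(X_t:t\ge\tau_i)$. Put $Z_i:=(1+M_i)^{-1}$. For stopping times $\nu\le\nu'$, optional stopping gives
\begin{equation}\label{e:stop}
\E(Z_{\nu'}-Z_\nu)^2\le\E\frac{(Z_{\nu'}-Z_\nu)^2}{Z_{\nu'}}=\E(Z_{\nu'}-Z_\nu).
\end{equation}
Define $Z'_0:=Z_0$. Set $Z_i':=Z_i$ if $|Z_i-Z'_{i-1}|>\lambda$, and $Z'_i:=Z'_{i-1}$ otherwise. Then $|Z_i-Z'_i|\le\lambda$. Apply \eqref{e:stop} to the successive times at which $Z'$ changes, starting from $0$ and ending with $L$. Since each change exceeds $\lambda$,
\[ \lambda\,\E V_1(Z')\le\E(Z_L-Z_0)\le\E(1-Z_0)\le\E M_0=2^{-N}\|f\|_1.\]
The sequence $\tilde v_i(x):=\E[Z_i\mid X_0=x]=\n_{\tau_i}v_{\tau_i}(x)$ stays within $\lambda$ of $\E[Z'_i\mid X_0=x]$. Hence $\lambda J_{3\lambda}(\tilde v(x))\le\E[V_1(Z')\mid X_0=x]$, and
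\[ \lambda^2\sum_xJ_{3\lambda}(\tilde v(x))\le\|f\|_1.\]
On the other hand, by \eqref{e:inc},
\[ \sum_i\|v_{\tau_i}-\tilde v_i\|_2^2\le3\sum_i(\psi(2\tau_i)-\psi(\tau_i))\le3\|f\|_1.\]
These two bounds give \eqref{e:vjump}.

If $w_{\tau_i}(x)>1$ for some $i$, then either $w_{\tau_0}(x)>1/3$, or $v_{\tau_0}(x)-v_{\tau_i}(x)>1/4$. So $|\{\max_iw_{\tau_i}>1\}|\lesssim\|f\|_1$. By monotone convergence, this bound and \eqref{e:vjump} hold for the set of all powers of two. By homogeneity $|\{\n^\flat f>\beta\}|\lesssim\|f\|_1/\beta$, and therefore
\[ \Q(\n^\flat f)=\int_0^12\beta\,|\{\n^\flat f>\beta\}|\,d\beta\lesssim\|f\|_1.\]
Where $\n^\flat f\le1$, the increments of $w_{2^n}$ are at most four times those of $v_{2^n}$. So the jump estimate follows from \eqref{e:vjump}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{short}]
Divide each interval $[2^n,2^{n+1}]$ into $\lceil s\rceil$ equal cells. Let $\Gamma_n(x)$ be the $2$-variation of $v_t(x)$ over the endpoints of these cells, and let $\Gamma^2:=\sum_n\Gamma_n^2$. By \eqref{e:RM}, $\|\Gamma\|_2^2\lesssim\log^2s\,\|f\|_1$. Using also Lemma \ref{long}, we see that
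\[ \Omega:=\{\Gamma>1/4\}\cup\{\n^\flat f>1\}\quad\text{satisfies}\quad|\Omega|\lesssim\log^2s\,\|f\|_1.\]
Off $\Omega$, at every cell endpoint we have $v_t\ge1/4$, and so $w_t\le3$.

Let $\tilde w_t$ agree with $w_t$ at the cell endpoints and be linear in $t$ on each cell. Its $2$-variation on $[2^n,2^{n+1}]$ is comparable to its $2$-variation over the endpoints: subtract the corresponding step function and use \eqref{e:split}. Off $\Omega$ it is therefore $O(\Gamma_n)$. To estimate $w-\tilde w$, put
\[ y_t:=\frac{t^2|\partial_t^2w_t|}{16s},\qquad Y_n:=\int_{2^n}^{2^{n+1}}y_t\,\frac{dt}t.\]
The derivative of $w-\tilde w$ vanishes somewhere in each cell, and the cells have length at most $2^n/s$. So $w-\tilde w$ has total variation at most $16Y_n$ on $[2^n,2^{n+1}]$. Consequently, off $\Omega$,
\begin{equation}\label{e:S}
(\Sh f)^2\lesssim\Gamma^2+\sum_nY_n^2,\qquad w_t\le3+16Y_n\quad\text{for }2^n\le t\le2^{n+1}.
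\end{equation}

Let $p=1+1/s$ and $r=t/(2\sqrt s)$. Expanding in a power series gives
\[ \frac1{2\pi}\int_0^{2\pi}(1+\sin2\phi)\,\n_{t+re^{i\phi}}f\,d\phi=w_t+\frac{i\,t^2}{16s}\,\partial_t^2w_t.\]
By \eqref{e:sector} at time $t/2$, the left side is an average of functions of $L^p$ norm at most $\|w_{t/2}\|_p$. Thus $\sum_x(w_t^2+y_t^2)^{p/2}\le\|w_{t/2}\|_p^p$. By concavity, for $w\ge0$ and $y>0$,
\[ (w^2+y^2)^{p/2}-w^p\ge\frac p2\,y^2(w^2+y^2)^{p/2-1}\ge\frac{y^2}{2(1+w+y)}.\]
Since $\|w_t\|_p$ is non-increasing, it follows that
\begin{equation}\label{e:tele}
\sum_x\int_0^\infty\frac{y_t^2}{1+w_t+y_t}\,\frac{dt}t\le2\int_0^\infty\big(\|w_{t/2}\|_p^p-\|w_t\|_p^p\big)\frac{dt}t\lesssim\|f\|_p^p\lesssim\|f\|_1.
\end{equation}
Off $\Omega$, Cauchy--Schwarz and \eqref{e:S} give
\[ Y_n^2\le(4+17Y_n)\int_{2^n}^{2^{n+1}}\frac{y_t^2}{1+w_t+y_t}\,\frac{dt}t.\]
By \eqref{e:tele}, then, $\sum_n\Q(Y_n\one_{\Omega^c})\lesssim\|f\|_1$. Combining this with \eqref{e:S} and the bounds for $\Gamma$ and $\Omega$ proves the lemma.
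\end{proof}

\end{document}
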